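# A first-order transition in time for the dilute spherical spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time Langevin dynamics of the spherical model with two-body random exchanges on a random graph of mean connectivity $p$. At every fixed temperature we obtain the function that generates the dynamics, with a relative error that vanishes uniformly in $p\ge1$. For large $p$, the known crossover from band-dominated to tail-dominated relaxation is a first-order transition in time. At zero temperature it occurs at $t_c\approx4.029\,p-1.745\ln p+3.04$. Within a time of order one the energy drops by a finite amount and all memory of the past is lost. We give the scaling functions of the transition and of the two-step decay that follows it.

---

Cugliandolo and Dean solved the relaxation of the fully connected (FC) spherical spin glass with two-body interactions [1], and aging was later proved for a soft version of that model [2]. Semerjian and Cugliandolo asked what survives when a spin has only $p$ neighbours on average [3]. They reached the following picture. (i) The evolution is FC-like up to a crossover time, which is insensitive to the temperature below some $T_0(p)$ and grows above it. (ii) Afterwards the spins condense on sites of large connectivity, or hubs. (iii) At very late times the correlation decays as $\exp[-\tau^2/(8p\ln t_w)]$. These conclusions rest on approximate densities of states [4,5] and on leading-order saddle points. The crossover depends on the part of the spectrum between the band and the far tail, and neither its dependence on $p$ nor its shape was determined.

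More is now known about the spectrum. The $1/p$ expansion of [4], which places the band edge near $2+1/p$, has been established for moments of fixed order [6]. The eigenvalue created by a hub, found in the single defect approximation [5], is known rigorously for the outliers of finite graphs [7]. So are the corrections due to second neighbours [8] and the large deviations of the top eigenvalue [9]. On the dynamical side, cavity equations have been derived for continuous variables on sparse graphs [10]. To our knowledge none of these works resolves the crossover. That requires the weights of the band and of the hubs up to a factor $1+o(1)$, at times that grow with $p$.

In this Letter we compute both weights and prove a single asymptotic formula for all long times and all $p\ge1$. We first state it and derive its consequences, and then give the proof.

The energy is $H=-\frac12\sum_{i\ne j}J_{ij}s_is_j$. Each pair is linked independently with probability $p/N$, and $J_{ij}=\pm p^{-1/2}$ on the links. The spins obey
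$$\dot s_i=\sum_jJ_{ij}s_j-z(t)s_i+\xi_i ,$$
with white noise of strength $2T$. As in [1,3], $z(t)$ imposes $\sum_i\langle s_i^2\rangle=N$, and the initial condition has components $\pm1$ in the eigenbasis of $J$. The function $\Gamma(t)=\exp[2\int_0^tz]$ then solves
$$\Gamma(t)=f(t)+2T\int_0^tf(t-t')\Gamma(t')\,dt',\qquad f(t)=\int\rho(d\mu)\,e^{2\mu t},\tag{1}$$
where $\rho$ is the density of states. Put $\tau=t-t_w$ and $\bar t=(t+t_w)/2$. The energy density, response and correlation are [1,3]
$$\mathcal E(t)=\frac T2-\frac{\Gamma'(t)}{4\Gamma(t)},\qquad R(t,t_w)=f(\tau/2)\sqrt{\frac{\Gamma(t_w)}{\Gamma(t)}},\tag{2}$$
$$C(t,t_w)=\frac{\Gamma(\bar t)}{\sqrt{\Gamma(t)\Gamma(t_w)}}\left[1-2T\int_0^{\tau/2}f(y)\frac{\Gamma(\bar t-y)}{\Gamma(\bar t)}\,dy\right].\tag{3}$$
By (1), the bracket lies in $[0,1]$.

We take $N\to\infty$ first. Then $\rho$ becomes the mean spectral measure at the root $o$ of a Galton–Watson tree with Poisson($p$) offspring [11]. The function $f$ converges as well, since $J\le\mathrm{diag}(\text{connectivities})/\sqrt p$ bounds all exponential moments uniformly in $N$.

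One structural fact will be used repeatedly. Suppose $\rho$ is cut off from above, and let $m(\lambda)=\int\rho(d\mu)/(\lambda-\mu)$. By Duhamel's formula, the solution of (1) is
$$\Gamma(t)=\int\nu(d\mu)\,e^{2\mu t},\qquad\int\frac{\nu(d\mu)}{\lambda-\mu}=\frac{m(\lambda)}{1-Tm(\lambda)},\tag{4}$$
where $\nu$ is the spectral measure of the rank-one perturbation $\mu+T|1\rangle\langle1|$ on $L^2(\rho)$. Removing the cutoff by monotone convergence shows that $\ln\Gamma$ is convex.

To state the result, let $g(\lambda)=(\lambda-\sqrt{\lambda^2-4})/2$. For $\beta>2$ define
$$\Lambda(\beta)=\frac{\beta}{\sqrt{\beta-1}},\qquad h(\beta)=\beta\ln\beta-\beta+1,\qquad\Theta(\beta)=\frac{h'}{2\Lambda'}=\frac{(\beta-1)^{3/2}\ln\beta}{\beta-2}.\tag{5}$$
Here $\Lambda(\beta)$ is the eigenvalue of a hub with $\beta p$ neighbours [5,7], $ph(\beta)$ is its Poisson cost, and $g(\Lambda(\beta))=(\beta-1)^{-1/2}$. We also need
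$$D(\beta)=\beta\ln\beta\,\frac{\Theta'}{\Theta}=1-\frac{4-\beta}{2}\cdot\frac{\beta}{\beta-1}\cdot\frac{\ln\beta}{\beta-2}.\tag{6}$$
On $(2,4)$ the three factors are positive and decreasing, and $D\ge1$ beyond $4$. Hence $\Theta$ first decreases and then increases.

Set $\theta=t/p$. When $\theta>\min\Theta$, let $\alpha$ be the larger root of $\Theta(\alpha)=\theta$, and put
$$\Phi(\theta)=2\theta\Lambda(\alpha)-h(\alpha).\tag{7}$$
The only local maxima of $2\theta\Lambda(\beta)-h(\beta)$ on $[2,\infty)$ are $\beta=2$ and $\beta=\alpha$. Without an argument, $\Lambda,g,D$ will mean $\Lambda(\alpha),g(\Lambda),D(\alpha)$.

We have $\Phi'=2\Lambda$ and $(\Phi/\theta)'=h(\alpha)/\theta^2>0$. The ratio $\Phi/2\theta$ equals $1.956\ldots$ at $\alpha=4$ and is unbounded. There is therefore a unique $\theta_c=\theta_c(T)$ such that
$$\Phi(\theta_c)=2\lambda_T\theta_c,\qquad\lambda_T=g_T+1/g_T,\qquad g_T=\min(1,1/T).\tag{8}$$
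The corresponding values satisfy $\alpha_c>4$ and $\Delta\equiv\Lambda_c-\lambda_T>0$.

**Main result.** *Fix $T\ge0$. As $t\to\infty$, uniformly in $p\ge1$,*
$$\Gamma(t)=(1+o(1))\,[\Gamma_B(t)+\Gamma_H(t)].\tag{9}$$
*The band term is*
$$\Gamma_B=B(t)\,e^{2t(\lambda_T+g_T^3/p)},\qquad B(t)=\begin{cases}(1-T)^{-2}(32\pi t^3)^{-1/2}&T<1,\\(2\pi t)^{-1/2}&T=1,\\1-T^{-2}&T>1.\end{cases}\tag{10}$$
*The hub term is*
$$\Gamma_H=\frac{A(\alpha)\,e^{p\Phi(\theta)}}{(1-Tg)^2},\qquad A(\alpha)=\frac1{\sqrt D}\exp\left[\frac{\alpha\ln\alpha}{(\alpha-1)(\alpha-2)}+\frac{\alpha\ln^2\alpha}{2(\alpha-1)^2}\right].\tag{11}$$
*It is set to zero for $\theta<\theta_1$, where $\theta_1<\theta_c$ is any fixed value at which $\alpha>4$ and $\Lambda>\lambda_T$.*

For large $p$ the two terms cross at
$$t_c=p\theta_c+\frac1{2\Delta}\ln\frac{B(p\theta_c)\,e^{2\theta_cg_T^3}\,(1-Tg_c)^2}{A(\alpha_c)}+o(1).\tag{12}$$
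For all $T\le1$, Eq. (8) gives $\alpha_c\approx4.628$, $\theta_c\approx4.029$, $\Lambda_c\approx2.430$ and $g_c\approx0.525$. Above $T=1$, $\theta_c$ increases strictly, and $\theta_c\sim4T\ln T$ for large $T$. This is the quantitative form of statement (i). At $T=0$ and $p=10$, the explicit part of (12) gives $t_c\approx39$; an approximate density of states gave about $35$ in [3].

The observables follow from (2), (3) and (9). Limits of $\ln\Gamma$ may be differentiated because it is convex. Define
$$F_\lambda(\tau)=1-T\int_0^\tau e^{-\lambda y}\,\frac{I_1(2y)}{y}\,dy,\qquad F_\lambda(\infty)=1-Tg(\lambda).$$
We use that $f(y/2)\to I_1(2y)/y$ at fixed $y$ as $p\to\infty$, which is the semicircle law. Fix $\kappa>0$. There are three regimes.

— *Before the transition*, $1\ll t_w\le t\le(\theta_c-\kappa)p$, the FC laws hold. We have $\mathcal E\to(T-\lambda_T)/2$, and $C\to F_{\lambda_T}(\tau)$ at fixed $\tau$. For $T<1$ and fixed $t/t_w>1$,
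$$C\to(1-T)\left[\frac{2\sqrt{tt_w}}{t+t_w}\right]^{3/2}.$$
In this last limit the integrand in (3) is $O((1+y)^{-3/2})$, by (9) applied at $T$ and at $0$, so dominated convergence applies.

— *At the transition*, let $t=t_c+s$ and $t_w=t_c+s_w$, with $s,s_w$ fixed and $p\to\infty$. Then $\Gamma(t)/\Gamma_B(t_c)\to e^{2\lambda_Ts}+e^{2\Lambda_cs}$. With $n=(1+e^{-2\Delta s})^{-1}$, and $n_w$ the same function of $s_w$,
$$\mathcal E\to\tfrac12(T-\lambda_T-\Delta\,n),\tag{13}$$
$$C\to\sqrt{(1-n)(1-n_w)}\;F_{\lambda_T}(\tau)+\sqrt{n\,n_w}\;F_{\Lambda_c}(\tau).\tag{14}$$
On the scale $t/p$ the energy therefore jumps by $\Delta/2$, which is $0.215$ for $T\le1$. By convexity, the prefactor in (3) decreases when the interval $[t_w,t]$ is enlarged. Hence $C\le1/\cosh(\Delta s)+o(1)$ for *all* $t_w\le t_c-s$ and $t\ge t_c+s$, where $s>0$. The transition erases the memory of the aging that preceded it.

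— *After the transition*, let $t_w\to\infty$ with $t_w\ge(\theta_c+\kappa)p$. Here $p$ may be fixed or growing. Evaluate $\alpha$ at $t_w$. Then, uniformly in $\tau\ge0$,
$$C(t_w+\tau,t_w)=F_\Lambda(\tau)\,e^{-\sigma^2\tau^2/2}+o(1),\qquad\mathcal E(t_w)=\frac{T-\Lambda}2+o(\sigma),\tag{15}$$
$$\sigma^2=\frac{\Phi''}{4p}=\frac{\alpha(\alpha-2)^2}{4p(\alpha-1)^3D}.\tag{16}$$

To derive (15), note that $1\ll1/\sigma\ll t_w$. For $s=O(1/\sigma)$, Eq. (9) then gives
$$\ln\frac{\Gamma(t_w+s)}{\Gamma(t_w)}=2\Lambda s+2\sigma^2s^2+o(1).$$
This yields the energy and the Gaussian factor. Convexity gives $\Gamma(\bar t-y)/\Gamma(\bar t)\le e^{-(2\Lambda-o(1))y}$ for $y\le\tau/2$. It also gives $f(y)\le\Gamma(t_w)^{y/t_w}\le e^{(2-c)\Lambda y}$ for $y\le t_w$, with some $c>0$. For bounded $\theta$, dominated convergence turns the bracket in (3) into $F_\Lambda$. For $\theta\to\infty$, both the bracket and $F_\Lambda$ tend to $1$. The monotonicity of the prefactor covers $\tau\gg1/\sigma$.

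At fixed $p$, $\sigma^2\sim1/(4p\ln t_w)$, so (15) proves statement (iii). For $t_w$ of order $p$ it describes a decay in two steps. The plateau value jumps at $t_c$ from $\max(1-T,0)$ to $1-Tg_c$, which is positive at every temperature. In the first step $R\to e^{-\Lambda\tau}I_1(2\tau)/\tau$, so the fluctuation-dissipation relation $TR=-F_\Lambda'$ holds. Temperature drops out of the correlation only when $t_w\gg p$.

We now prove (9). It suffices to treat sequences with $t\to\infty$ and $\theta\to\theta_\infty\in[0,\infty]$. If $\theta_\infty$ is finite, then $p\to\infty$. We write $\bar\rho(\lambda)=\rho((\lambda,\infty))$, $K$ for a Poisson($p$) variable, and $c$ for positive constants. On a tree the signs of $J$ can be gauged away. The *norm* of a subgraph is the norm of $J$ restricted to it. It equals the top of the spectrum and does not increase when sites are removed.

*Step 1: four tools.*

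(a) Let $S$ be a set of sites chosen by a rule that does not refer to the root. Let $\rho_S$ be the density of states after cutting the links that touch $S$. Then
$$0\le\bar\rho(\lambda)-\bar\rho_S(\lambda)\le\mathbb P(o\in S),\qquad\lambda\ge0.\tag{17}$$
This is Cauchy interlacing on the finite graph, passed to the local limit. A rule of unbounded range is first approximated by rules of bounded range.

(b) A rooted forest has norm at most $\lambda$ if there are weights $w_v>0$ such that, for every $v$,
$$\frac1{w_v}+\frac1p\sum_{v'\text{ child of }v}w_{v'}\le\lambda.\tag{18}$$
To see this, sum $2|\phi_v\phi_{v'}|/\sqrt p\le\phi_{v'}^2/w_{v'}+w_{v'}\phi_v^2/p$ over the links. In particular, the norm is at most $2\sqrt{d/p}$ if no site has more than $d$ children.

(c) Take centres whose balls of radius $r$ are disjoint and not adjacent. Suppose the other sites of these balls have connectivity at most $d$. Then the norm of the graph is at most
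$$\max(\text{norms of the balls},\ \text{norm with the centres removed})+\eta,\qquad\eta=O(r^{-2}\sqrt{d/p}).$$
This is IMS localization [12]. For each centre take $\chi_j=\cos\varphi$ on its ball and $0$ elsewhere, where $\varphi$ grows linearly from $0$ at distance $1$ to $\pi/2$ at distance $r$ and vanishes at the centre. Complete these functions by $\chi_0$ so that $\sum_j\chi_j^2=1$. Then
$$\langle\phi,J\phi\rangle=\sum_j\langle\chi_j\phi,J\chi_j\phi\rangle+\tfrac12\sum_{v,v'}J_{vv'}\phi_v\phi_{v'}\sum_j[\chi_j(v)-\chi_j(v')]^2 .$$
The last sum involves only links inside the balls that avoid the centres, so (b) bounds it.

(d) Let $X_i\in[0,b]$ be i.i.d. with mean $m$, where $b\le2$. Put $\Sigma=p^{-1}\sum_{i\le K}X_i$ and $u=1/(\lambda-m)$, and suppose $0<u\le b$. Let $X'\in[0,b]$ equal $1/(\lambda-\Sigma)$ outside an event of probability $q$. Then, up to errors $O(\sqrt q)$,
$$\begin{aligned}\mathbb EX'&=u+u^3\,\mathbb EX^2/p+O(b^7p^{-2}),\\ \mathbb E(X'-u)^2&=u^4\,\mathbb EX^2/p+O(b^8p^{-3/2}),\\ \mathbb E(X'-u)^4&=O(b^{12}p^{-2}).\end{aligned}\tag{19}$$
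Indeed, $Y=\Sigma-m$ is centred and has cumulants $\mathbb EX^j/p^{j-1}$ for $j\ge2$. Outside the exceptional event $X'=u+uYX'$, and iterating this identity gives (19).

*Step 2: a rough bound on the tail.* Fix $\varepsilon>0$. Let $\beta\ge2$, and let $k=\beta p$ be larger than a constant depending only on $\varepsilon$. Call a site *heavy* if its connectivity exceeds $p+\varepsilon k$. By Chernoff's bound, a given child is heavy with probability at most
$$e^{-ph(1+\varepsilon\beta/2)}\le e^{-c_\varepsilon k\ln\beta}.$$
Let $S_\varepsilon$ be the set of sites with more than $L$ heavy neighbours. For a large constant $L=L(\varepsilon)$,
$$\mathbb P(o\in S_\varepsilon)\le(p\,e^{-c_\varepsilon k\ln\beta})^L\le e^{-2k\ln\beta}.$$

Remove $S_\varepsilon$ and all sites of connectivity above $k$. Give weight $1/(\varepsilon\Lambda(\beta))$ to the remaining heavy sites and $(\beta-1)^{-1/2}$ to the others. For both kinds of site, the left side of (18) is at most
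$$(1+\varepsilon)\Lambda(\beta)+\frac{L}{p\varepsilon\Lambda(\beta)}\le(1+2\varepsilon)\Lambda(\beta),$$
because $p\Lambda(\beta)^2\ge k$. This bounds the norm of the remaining forest. Since $\mathbb P(K>k)\le e^{-ph(\beta)}$ and $ph(\beta)\le k\ln\beta$, Eq. (17) gives
$$\bar\rho\big((1+2\varepsilon)\Lambda(\beta)\big)\le2e^{-ph(\beta)}.\tag{20}$$

*Step 3: the band.* Let $\theta_\infty<\infty$ and $\lambda_0=2+5/p$. For $\lambda\ge\lambda_0$, iterate the capped cavity recursion
$$X=\min\{2,\,1/(\lambda-\Sigma)_+\}$$
starting from $X=0$, with $\Sigma$ equal to $p^{-1}$ times the sum over the children. The iterates increase.

If an iterate has mean at most $1$, Chernoff's bound gives $\mathbb P(\Sigma>5/4)\le e^{-cp}$. By (19), the next mean is then at most $(1+5/p)^{-1}+4/p+O(p^{-2})$, which is below $1$ for large $p$. The limit $X(\lambda)$ therefore has mean at most $1$. It is non-increasing in $\lambda$.

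Define these messages on all oriented links. Let $S$ be the set of sites where the incoming $X(\lambda_0)$ sum to more than $3p/2$. Outside $S$ the cap is inactive, so the messages directed towards the root satisfy (18) at $\lambda_0$. Hence $\rho_S$ is supported in $[-\lambda_0,\lambda_0]$, and
$$\bar\rho(\lambda_0)\le\mathbb P(o\in S)\le e^{-cp}.\tag{21}$$

For $\lambda>\lambda_0$, let $G$ be the resolvent at the root after cutting $S$. It is a sum over walks with positive weights, and induction on their depth gives $G\le X$. For a lower bound, delete the larger set of sites whose children alone give $\Sigma(\lambda_0)>5/4$. The resulting resolvent $X^-$, set to zero on deleted sites, satisfies $X^-\le G$. It depends only on descendants, so it obeys a recursion with i.i.d. inputs.

Thus (19) applies to both $X$ and $X^-$, with $X'$ distributed as the inputs and $q\le e^{-cp}$. It gives $u=m+O(1/p)$, $\mathbb EX^2=m^2+O(1/p)$ and $m=u+m^5/p+O(p^{-2})$. For bounded $\lambda$, both means therefore satisfy
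$$\lambda=m+\frac1m+\frac{m^3}p+O(p^{-2}),\qquad m\le1.\tag{22}$$

Let $\rho_b$ be the restriction of $\rho$ to $\mu\le\lambda_0$, and let $m_b$, $\nu_b$, $\Gamma_b$ be the corresponding quantities in (4). By (17) and the evenness of $\rho$ and $\rho_S$, we have $m_b=\mathbb EG+O(pe^{-cp})$ for $\lambda\ge\lambda_0+1/p$. Solving (22) gives
$$m_b(\lambda)=g(\lambda)+\frac{g(\lambda)^5}{p\,[1-g(\lambda)^2]}+O(p^{-2}),\qquad\sqrt t\,\big[1-m_b(2+y/t)\big]\to\sqrt{y-\theta_\infty}.\tag{23}$$
The first relation holds locally uniformly in $\lambda>2$, and the second for $y\ge y_0=6\theta_\infty+1$.

For $T>1$, $\nu_b$ has exactly one atom above $\lambda_0$, where $Tm_b=1$. By (23), it lies at $\lambda_T+T^{-3}/p+O(p^{-2})$. Its weight $-1/(T^2m_b')$ tends to $1-T^{-2}$. This atom dominates $\Gamma_b$.

For $T\le1$, write $\mu=2+x/t$. By (23), $\nu_b$ is supported in $x\le y_0$. For $T<1$, subtracting (4) at two points gives
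$$t^{3/2}\int\frac{\nu_b(d\mu)}{(y-x)(y'-x)}\to\frac{(1-T)^{-2}}{\sqrt{y-\theta_\infty}+\sqrt{y'-\theta_\infty}}.$$
For $T=1$, Eq. (4) gives $t^{1/2}\int\nu_b(d\mu)/(y-x)\to(y-\theta_\infty)^{-1/2}$. By the continuity theorem for Stieltjes transforms, the rescaled measures converge vaguely to
$$\frac{(\theta_\infty-x)^{1/2}}{\pi(1-T)^2}\,dx\quad(T<1),\qquad\frac{dx}{\pi(\theta_\infty-x)^{1/2}}\quad(T=1),$$
on $x<\theta_\infty$. The convergent integrals above control $x\to-\infty$, so we may integrate $e^{2x}$. In all three cases we obtain $\Gamma_b(t)\sim\Gamma_B(t)$.

*Step 4: the hubs.* Keep $\lambda_0$ as above if $\theta_\infty<\infty$, and take $\lambda_0=\Lambda/4$ otherwise. Let $f_h$ be the contribution of $\mu>\lambda_0$ to $f$. By (20) and (21), $f_h(0)\le e^{-ct}$. We claim that
$$f_h(t)\le e^{(2\lambda_T-c)t}\quad\text{if }\theta_\infty<\theta_c,\qquad f_h(t)\sim A(\alpha)e^{p\Phi}\quad\text{if }\theta_\infty\ge\theta_c.\tag{24}$$

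We start from
$$f_h(t)=e^{2t\lambda_0}\bar\rho(\lambda_0)+\int_{\lambda_0}^\infty2t\,e^{2t\lambda}\bar\rho(\lambda)\,d\lambda.$$
Use (21) for $\lambda\le2+4\varepsilon$ and (20) above that value. Up to a loss controlled by $\varepsilon$, the exponent in the second range is $\psi(\beta)=2t\Lambda(\beta)-ph(\beta)$. Its local maxima are $4t-ph(2)$ and $p\Phi$. The first claim follows from (8) on taking $\varepsilon$ small.

Now let $\theta_\infty\ge\theta_c$. Put $k=\alpha p$ and $\ell=k\ln\alpha$. Then $k\to\infty$ and $ph(\alpha)\le\ell\le t\Lambda\le3\ell/2$. We choose small constants in the order $\varepsilon_0$, $\delta$, $\varepsilon$.

We have $\psi'(\beta)=p\ln\beta\,[\theta/\Theta(\beta)-1]$, and $d\ln\Theta/d\ln\beta=D(\beta)/\ln\beta$ lies between two positive constants for $\beta\ge4$. Together with the location of the maxima, this gives
$$\psi(\beta)\le p\Phi-c\delta^2\ell\qquad\text{for }\beta\ge2,\ |\beta/\alpha-1|\ge\delta/2.$$
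The loss due to $\varepsilon$ is $O(\varepsilon\ell)$ as long as $\beta/\alpha$ is below a large constant. Beyond that constant the exponent is less than $-ph(\beta)/2$. The boundary term and the range $\lambda\le2+4\varepsilon$ contribute at most $e^{p\Phi-c\ell}$. So, up to $e^{p\Phi-c\ell}$, the integral may be restricted to
$$W=[\Lambda((1-\delta)\alpha),\,\Lambda((1+\delta)\alpha)].$$

We next show that each eigenvalue in $W$ can be assigned to one hub. Let $d=p+\varepsilon_0k$ and $r=\lceil k^{2/3}\rceil$. Since $\Lambda^2\ge4+\alpha/3$, the ratio of $\min W$ to $2\sqrt{d/p}$ is bounded below by a constant larger than one.

From here on a *hub* is a site of connectivity above $(1-2\delta)k$. It is *isolated* if all other sites within distance $2r+1$ have connectivity at most $d$. For a hub $v$, delete all other sites of connectivity above $d$, and let $\mu_v$ be the norm of the component of $v$.

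A given child has connectivity above $d$ with probability at most $e^{-c_0\ell}$, where $c_0$ depends only on $\varepsilon_0$. Since $r\ln p=o(\ell)$, a union bound gives
$$\mathbb P(o\text{ is a non-isolated hub})\le\mathbb E[K;K>(1-2\delta)k]\,(2r+1)p^{2r}e^{-c_0\ell}\le e^{-ph(\alpha)-c_0\ell/2}.$$
The error in tool (c) satisfies $t\eta=O(\ell/k^{4/3})\to0$, because $\ell\le k\ln k$. We apply (17) in two ways, for $\lambda\in W$.

First, keep only the balls of radius $r$ around isolated hubs. By (c), such a ball has an eigenvalue above $\lambda$ whenever $\mu_v>\lambda+\eta$.

Second, remove the non-isolated hubs, the isolated hubs with $\mu_v>\lambda-\eta$, and the set $S_\varepsilon$ of Step 2 for $\beta=(1-2\delta)\alpha$. The remaining balls have norm at most $\lambda-\eta$. By Step 2, so does the remaining graph with all hubs removed. By (c), the remaining graph has norm at most $\lambda$.

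With $P(\lambda)=\mathbb P(o\text{ is a hub},\ \mu_o>\lambda)$, these two bounds read
$$P(\lambda+\eta)-e^{-ph(\alpha)-c_1\ell}\le\bar\rho(\lambda)\le P(\lambda-\eta)+e^{-ph(\alpha)-c_1\ell},\tag{25}$$
where $c_1>0$ does not depend on $\delta$. Integrated over $W$, the errors contribute at most $e^{p\Phi+3\delta\ell-c_1\ell}$. Roots of connectivity above $(1+2\delta)k$ contribute at most $e^{p\Phi-\delta\ell}$. Both are negligible.

It remains to find the law of $\mu_o$ when the root has connectivity $j=\beta p$, with $|j/k-1|\le2\delta$. For $\lambda>2\sqrt{d/p}$, the Schur complement formula shows that $\mu_o>\lambda$ exactly when $p^{-1}\sum_{i\le j}X_i(\lambda)>\lambda$. Here the $X_i$ are the i.i.d. resolvents of the pruned branches. They obey
$$X=\frac{\mathbf 1_{K+1\le d}}{\lambda-\Sigma},\qquad X\le\frac{2}{\lambda+\sqrt{\lambda^2-4d/p}}\le\frac1\lambda\Big(1+\frac{4d}{p\lambda^2}\Big).$$

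For $\lambda$ near $\Lambda(\beta)$, apply (19) with $b=2/\lambda$ and $q\le e^{-c_0\ell}$. This $q$ is smaller than any power of $1/k$. Using the identity $[m-g(\lambda)][1/g(\lambda)-m]=(m-u)/u$, we find
$$m-g(\lambda)=O(\lambda^{-5}/p),\qquad\operatorname{Var}X=O(\lambda^{-6}/p).\tag{26}$$
When $p\to\infty$, these two quantities are asymptotic to $g(\lambda)^5/[p(1-g(\lambda)^2)]$ and $g(\lambda)^6/p$.

Put $Z=t[\mu_o-\Lambda(\beta)]$ and $\lambda=\Lambda(\beta)+x/t$. Since $\beta g(\Lambda(\beta))=\Lambda(\beta)$, a Taylor expansion shows that for $\beta/\alpha\to1$ the event $Z>x$ reads
$$\theta\sum_{i\le j}(X_i-m)>t(\lambda-\beta m)=\frac{2(\alpha-1)}{\alpha-2}\Big(x-\frac{\theta\alpha g^5}2\Big)+o(1).$$
If $\alpha$ stays bounded, the left side is asymptotically Gaussian with variance $\theta^2\alpha g^6$. This follows from Lyapunov's theorem and the last line of (19). If $\alpha\to\infty$, its variance is $O(\ln^2\alpha/\alpha)$ and $\theta\alpha g^5\to0$, so $Z\to0$ in probability.

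We also need uniform integrability. The $X_i$ decrease with $\lambda$, so
$$Z\le\Big[\theta\sum_{i\le j}X_i(\Lambda(\beta))-t\Lambda(\beta)\Big]_+ .$$
By (26), the expression in brackets has bounded mean and variance $O(\ln^2\alpha/\alpha)$. Since $m\ge(1-q)/\lambda$, each summand exceeds its mean by at most $O(1+\varepsilon_0\ln\alpha)$. Bennett's bound on the moment generating function gives
$$\ln\mathbb Ee^{4Z}\le O(1)+O(\alpha^{O(\varepsilon_0)-1}\ln^2\alpha),$$
which is bounded for small $\varepsilon_0$, uniformly in $j$. Therefore, for $\beta/\alpha\to1$,
$$\mathbb Ee^{2Z}\sim\exp\Big[\theta\alpha g^5+\frac{\theta^2\alpha g^6(\alpha-2)^2}{2(\alpha-1)^2}\Big]=\sqrt D\,A(\alpha),$$
where we inserted $\theta=\Theta(\alpha)$.

Finally, Stirling's formula gives $\mathbb P(K=j)\,e^{2t\Lambda(\beta)}\sim e^{\psi(\beta)}/\sqrt{2\pi j}$. As a function of $j$ this has a Gaussian peak at $k$, with variance $k/D\to\infty$. The formula for $\psi'$ supplies a Gaussian majorant. Summing over $j$,
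$$\mathbb E\big[e^{2t\mu_o};\,|K/k-1|\le2\delta\big]\sim A(\alpha)e^{p\Phi}.$$
This expectation is carried by $\mu_o/\Lambda\to1$, which is well inside $W$. Integrating (25) against $2te^{2t\lambda}$ over $W$ therefore proves (24).

*Step 5: the two contributions combined.* Let $U=\delta_0+2T\Gamma_b$, with $\delta_0$ the Dirac mass at time zero. The Neumann series of (1) has positive terms. Ordering it by the number of factors $f_h$ gives
$$\Gamma=\Gamma_b+\sum_{i\ge1}(2T)^{i-1}\,U^{*(i+1)}*f_h^{*i}.\tag{27}$$
Let $\lambda'$ be the top of the support of $\nu_b$, so that $\Gamma_b(s)\le e^{2\lambda's}$. If $\theta_\infty<\infty$, Step 3 gives $\lambda'=\lambda_T+o(1)$. Otherwise $\lambda'\le\Lambda/4+T$.

Put $\gamma=t^{-1}\ln[f_h(t)/f_h(0)]$. Since $\ln f_h$ is convex, $f_h(s)\le f_h(0)e^{\gamma s}$ on $[0,t]$. Multiply each factor in (27) by $e^{-s\max(\gamma,2\lambda')}$ and bound its mass on $[0,t]$. The $i$-th term is then at most
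$$(1+2Tt)^2\,\big[2Tt(1+2Tt)e^{-ct}\big]^{i-1}\max\{f_h(t),\,e^{(2\lambda'-c)t}\}.$$
If $\theta_\infty<\theta_c$, Eq. (24) shows that the whole sum is negligible compared with $\Gamma_b$. Also $\Gamma_H\ll\Gamma_B$, so (9) holds.

If $\theta_\infty\ge\theta_c$, the terms with $i\ge2$ add up to $o(f_h(t))$, and $\gamma-2\lambda'$ is bounded below by a positive constant. The term $i=1$ is $\int_0^t(U*U)(ds)\,f_h(t-s)$, where $f_h(t-s)\le f_h(t)e^{-\gamma s}$.

For finite $\theta_\infty$, Eq. (24) gives $f_h(t-s)/f_h(t)-e^{-2\Lambda s}\to0$ at fixed $s$. By dominated convergence and (4), the term is asymptotic to $f_h(t)/[1-Tm_b(\Lambda)]^2\sim\Gamma_H$.

For $\theta_\infty=\infty$ we have $\gamma-2\lambda'\to\infty$, so only the atom of $U*U$ at zero contributes. The term is then asymptotic to $f_h(t)\sim\Gamma_H$, and both $\Gamma_b$ and $\Gamma_B$ are negligible. This completes the proof of (9).

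To summarize, the band and the hubs act as two competing phases with growth rates $2\lambda_T$ and $\Phi(\theta)/\theta$. Hubs with $2p$ neighbours already produce eigenvalues outside the band, but they never dominate. The system passes directly from the band to hubs with at least $4.6\,p$ neighbours, and this is why the energy jumps.

The result has limits. The temperature is held fixed, so the window $T\to1$ is not resolved, and we give no rate for the error in (9). The limit $N\to\infty$ is taken first. For $T\le1$ the relevant hubs have density about $e^{-3.46p}$, so only exponentially large samples contain them.

The dominance of rare sites is a form of the intermittency known from the parabolic Anderson model [13]. In that model, finite samples eventually leave the averaged behaviour [14]. The corresponding question here, the dynamics when $\ln N$ is comparable to $p$, remains open.
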